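\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Seifert matrices with prescribed signature function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston determined which step functions on the unit circle are signature functions of knots. We give a short proof of his theorem by linear algebra. The realization half comes down to block diagonalizing one explicit matrix.
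\end{abstract}

\maketitle

\section{Introduction}

The signature function $\sigma_K$ of a knot $K\subset S^3$ is a step function on the unit circle $\cir\subset\cc$, that is, it is locally constant off a finite set. Any step function $\sigma$ has one-sided limits $\sigma^\pm(\omega)=\lim_{\theta\to0^+}\sigma(\omega e^{\pm i\theta})$ and a {\it jump function}
$$J=\tfrac12(\sigma^+-\sigma^-).$$
It is called {\it balanced} if $\sigma=\frac12(\sigma^++\sigma^-)$. When $\sigma$ is balanced and integer-valued, $J=\sigma^+-\sigma$ is integer-valued and is nonzero exactly at the discontinuities of $\sigma$.

By an {\it Alexander polynomial} we mean a $\Delta\in\zz[t,t^{-1}]$ with $\Delta(1)=\pm1$ and $\Delta(t)=t^k\Delta(t^{-1})$ for some $k$. Algebraic numbers with the same minimal polynomial over $\qq$ are {\it Galois conjugate}. The purpose of this note is to simplify the proof of the following result.

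\begin{theorem}[Livingston~\cite{livingston}]\label{thm:main}
A balanced step function $\sigma\colon\cir\to\zz$, with jump function $J$, is the signature function of a knot if and only if it has these four properties:
\begin{enumerate}
\item $\sigma(\overline\omega)=\sigma(\omega)$ for every $\omega\in\cir$;
\item $\sigma(1)=0$;
\item each discontinuity of $\sigma$ is a root of some Alexander polynomial;
\item $J(\alpha)\equiv J(\beta)\pmod 2$ whenever $\alpha,\beta\in\cir$ are Galois conjugate.
\end{enumerate}
\end{theorem}

Signature functions go back to Levine~\cite{levine} and Tristram~\cite{tristram}; see~\cite{conway} for a survey. The substance of Theorem~\ref{thm:main} is the sufficiency of the four properties. The proof in~\cite{livingston} combines Kondo's realization of all Alexander polynomials by knots of unknotting number one~\cite{kondo}, a signature bound for such knots deduced from surfaces in the $4$--ball, and a density theorem of Cha and Livingston~\cite{cha-livingston} for roots of quartic Alexander polynomials. It first arranges the parities of the jumps. It then corrects the jumps one at a time, by introducing auxiliary jumps and cancelling them.

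The proof below uses none of those three results, and has no auxiliary jumps or correction step. A single formula, \eqref{eq:V}, gives a Seifert matrix whose jumps are arbitrarily prescribed signs on one Galois class in the upper half circle and are zero on the rest of that half circle. Every admissible jump function is a sum of these. The only geometric input is the construction of a knot from a Seifert matrix.

Several ingredients come from earlier work. Cha and Livingston~\cite{cha-livingston} built block Seifert matrices around a companion matrix, in essentially the variable $u$ used here, to control unbalanced signatures at the roots of an Alexander polynomial. Their matrices are metabolic, so the balanced signature functions vanish. Lemma~\ref{lem:hermite} is Hermite's classical signature computation (see~\cite[Chapter 4]{bpr}), and such trace forms are standard in the study of isometries~\cite{milnor}. Formula~\eqref{eq:V} was suggested by the familiar gluing of lattices with compatible operators, as for example in~\cite{mcmullen}. Two related realization problems have also been studied: Livingston~\cite{livingston-witt} treated hermitian forms over $\qq(t)$, where integrality plays no part, and Bayer-Fluckiger~\cite{bayer} prescribes the Alexander polynomial together with the jumps, under additional hypotheses.

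\section{Definition of the signature function}

We write $\sign$ for the signature of a hermitian matrix and $\sgn$ for the sign of a real number, with $\sgn 0=0$. Let $V$ be a $2g\times2g$ Seifert matrix for $K$. Then $\det(V-V^\T)=1$, and $\Delta_K(t)=\det(V-tV^\T)$ is an Alexander polynomial. Put
$$W(t)=(1-t)V+(1-t^{-1})V^\T=(1-t)(V-t^{-1}V^\T).$$
For $\omega\in\cir$ the matrix $W(\omega)$ is hermitian. Its signature $s(\omega)$ is locally constant away from the finitely many zeros of
\begin{equation}\label{eq:det}
\det W(t)=(1-t)^{2g}\Delta_K(t^{-1}).
\end{equation}
The signature function is $\sigma_K=\frac12(s^++s^-)$, and we denote its jump function by $J_K$. The function $\sigma_K$ is balanced, and it is integer-valued because $s^\pm$ are even. It does not depend on the choice of $V$. Block sum of Seifert matrices corresponds to connected sum of knots, so $\sigma_K$ and $J_K$ are additive.

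We will use Seifert's observation~\cite{seifert} that {\it every $2g\times 2g$ integer matrix $V$ with $V-V^\T=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ is a Seifert matrix of a knot.} To see this, start with a disk with $2g$ bands having that intersection matrix. Adding full twists to the bands and passing them through one another changes the Seifert matrix by any desired symmetric integer matrix.

\section{Proof of necessity}

The arguments in this section are standard. For Property (4) we use the relation between the signature modulo $4$ and the sign of the determinant (compare~\cite[Section 2]{conway}), in place of the diagonalization over $\qq(t)$ in~\cite{livingston}.
\vskip.05in

\noindent{\bf Property 1:} The matrices $W(\omega)$ and $W(\overline\omega)=W(\omega)^\T$ have the same eigenvalues.
\vskip.05in

\noindent{\bf Property 2:} As $\theta\to0$, the matrix $\theta^{-1}W(e^{i\theta})$ tends to $i(V^\T-V)$. The limit is nonsingular, and it has signature $0$ because its transpose is its negative. Hence $\sigma_K$ vanishes on a neighborhood of $1$.
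\vskip.05in

\noindent{\bf Property 3:} We have just seen that $\sigma_K$ is continuous at $1$. By~\eqref{eq:det}, every discontinuity is therefore a root of the Alexander polynomial $\Delta_K(t^{-1})$.
\vskip.05in

\noindent{\bf Property 4:} Where $W(\omega)$ is nonsingular, it has $g-\frac12s(\omega)$ negative eigenvalues. This number drops by $J_K(\alpha)$ as $\omega$ passes $\alpha$. So $J_K(\alpha)$ is odd exactly when the real analytic function $\theta\mapsto\det W(\alpha e^{i\theta})$ changes sign at $0$, that is, when $\det W(t)$ vanishes to odd order at $\alpha$. Since $\det W(t)$ has rational coefficients, it vanishes to the same order at Galois conjugate points.

\section{Proof of sufficiency}

\subsection{Background}
Let $\cir_+=\{e^{i\theta}:0<\theta<\pi\}$. For $\omega\in\cir\setminus\{1\}$ put
$$u(\omega)=\frac1{|1-\omega|^2}=\frac{1}{2-\omega-\omega^{-1}}.$$
This function is positive, and on $\cir_+$ it is strictly decreasing in $\theta$.

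\begin{lemma}\label{lem:integer}
Let $\alpha\in\cir_+$ be a root of an Alexander polynomial $\Delta$. Then $u(\alpha)$ is an algebraic integer. If $\beta\in\cir_+$ and $u(\beta)$ is Galois conjugate to $u(\alpha)$, then $\beta$ is Galois conjugate to $\alpha$.
\end{lemma}

\begin{proof}
We may take $\Delta\in\zz[t]$, say of degree $d$. Then $z=1/(1-\alpha)$ is a root of $x^d\Delta(1-1/x)\in\zz[x]$, whose leading coefficient is $\Delta(1)=\pm1$. Thus $z$ is an algebraic integer, and so is $z\overline z=u(\alpha)$.

An automorphism of $\overline\qq$ that sends $u(\alpha)$ to $u(\beta)$ sends $\alpha+\alpha^{-1}$ to $\beta+\beta^{-1}$, and hence sends $\alpha$ to $\beta$ or $\overline\beta$. The minimal polynomial of $\alpha$, being real, then vanishes at both.
\end{proof}

\begin{lemma}\label{lem:hermite}
Let $p\in\zz[x]$ be monic and irreducible of degree $n$, with a nonempty set $R$ of real roots. Choose a sign $\epsilon_\lambda=\pm1$ for each $\lambda\in R$. There are $n\times n$ integer matrices $S$ and $C$ such that $S$ is nonsingular, $S$ and $SC$ are symmetric, and
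$$\sign\big(S(C-yI)\big)=\sum_{\lambda\in R}\epsilon_\lambda\sgn(\lambda-y)\qquad\text{for all }y\in\rr.$$
\end{lemma}

\begin{proof}
Choose $h\in\zz[x]$ with $\sgn h(\lambda)=\epsilon_\lambda$ for all $\lambda\in R$: interpolate over $\rr$, approximate the coefficients by rationals, and clear denominators. Since $p$ is irreducible and does not divide $h$, no complex root of $p$ is a root of $h$.

Give $\rr[x]/(p)$ the basis $1,x,\dots,x^{n-1}$. Let $C$ be the matrix of multiplication by $x$; it is integral because $p$ is monic. Let $S$ be the matrix of the symmetric form
$$(a,b)\longmapsto\sum_{p(\lambda)=0}h(\lambda)a(\lambda)b(\lambda),$$
the sum being over all complex roots. Its entries are the integers $\tr(h(C)C^{j+k})$. It is nonsingular, since a Vandermonde matrix makes it congruent over $\cc$ to the diagonal matrix with entries $h(\lambda)$.

Now $S(C-yI)$ is the matrix of the same form with $h$ replaced by $(x-y)h$, so it is symmetric. Evaluation at the roots splits $\rr[x]/(p)$ orthogonally into a copy of $\rr$ for each $\lambda\in R$ and a copy of $\cc$ for each conjugate pair of nonreal roots. The copy of $\rr$ at $\lambda$ has signature $\epsilon_\lambda\sgn(\lambda-y)$. Each copy of $\cc$ has signature $0$, because multiplying both arguments by $i$ negates the form there.
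\end{proof}

\subsection{Proof of sufficiency}
Let $\sigma$ have Properties (1)--(4). By (1) we have $J(\pm1)=0$, so $\sigma$ is continuous at $\pm1$, and by (2) it vanishes near $1$. Being balanced and symmetric, it is determined by its jumps on $\cir_+$. The same holds for every $\sigma_K$, so we need only find a knot with $J_K=J$ on $\cir_+$.

For a monic irreducible $p\in\zz[x]$, let
$$Z_p=\{\omega\in\cir_+ : p(u(\omega))=0\}.$$
These sets are finite and pairwise disjoint. By (3) and Lemma~\ref{lem:integer}, each of the finitely many discontinuities of $\sigma$ in $\cir_+$ lies in one of them. If $Z_p$ contains a discontinuity, then Lemma~\ref{lem:integer} and (4) show that $J$ has constant parity on $Z_p$. With $m=\max_{Z_p}|J|$, each value of $J$ on $Z_p$ is then a sum of exactly $m$ terms $\pm1$. In other words, $J|_{Z_p}$ is a sum of $m$ functions $Z_p\to\{\pm1\}$. Theorem~\ref{thm:main} thus follows from the next result by taking connected sums.

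\begin{theorem}\label{thm:signs}
Let $p\in\zz[x]$ be monic and irreducible with $Z_p\neq\emptyset$. For every function $\epsilon\colon Z_p\to\{\pm1\}$ there is a knot $K$ such that $J_K=\epsilon$ on $Z_p$ and $J_K=0$ on $\cir_+\setminus Z_p$.
\end{theorem}

\begin{proof}
Set $\epsilon_{u(\omega)}=\epsilon(\omega)$ for $\omega\in Z_p$, set $\epsilon_\lambda=1$ at any other real roots of $p$, and take $S$ and $C$ from Lemma~\ref{lem:hermite}. Let $N$ be a positive integer that is divisible by $\det S$ and exceeds every real root of $p$. Define
\begin{equation}\label{eq:V}
V=\begin{pmatrix}A&I_{2n}\\0&B\end{pmatrix},\qquad\text{where}\quad
A=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
B=\begin{pmatrix}NS&C^\T-NI\\C-NI&NS^{-1}\end{pmatrix}.
\end{equation}
Both $A$ and $B$ are symmetric integer matrices, so $V$ is a Seifert matrix of a knot $K$.

Fix $\omega\in\cir_+$ and write $u=u(\omega)$. Using the upper left block to clear the off-diagonal blocks, and noting that $A^{-1}=A$, we see that
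$$W(\omega)=\begin{pmatrix}u^{-1}A&(1-\omega)I_{2n}\\(1-\overline\omega)I_{2n}&u^{-1}B\end{pmatrix}
\quad\text{is congruent to}\quad
u^{-1}\begin{pmatrix}A&0\\0&B-uA\end{pmatrix}.$$
Since $\sign A=0$, this gives $s(\omega)=\sign(B-uA)$.

The matrix $P=\left(\begin{smallmatrix}I&I\\S&-S\end{smallmatrix}\right)$ is nonsingular. Because $C^\T S=SC$, we have
$$AP=\begin{pmatrix}S&-S\\I&I\end{pmatrix},\qquad
BP=\begin{pmatrix}SC&-S(C-2NI)\\C&C-2NI\end{pmatrix},$$
and therefore
\begin{equation}\label{eq:split}
P^\T(B-uA)P=2\begin{pmatrix}S(C-uI)&0\\0&-S\big(C-(2N+u)I\big)\end{pmatrix}.
\end{equation}
Apply Lemma~\ref{lem:hermite} to the two blocks. As $2N+u$ exceeds every $\lambda\in R$, the result is
$$s(\omega)=\sum_{\lambda\in R}\epsilon_\lambda\big(\sgn(\lambda-u(\omega))+1\big).$$
Since $u$ is strictly decreasing along $\cir_+$, this function changes by $2\epsilon(\alpha)$ as $\omega$ passes a point $\alpha\in Z_p$, and it is locally constant on the rest of $\cir_+$. Hence $J_K$ is as required.
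\end{proof}

\begin{remark}
Here is the idea behind~\eqref{eq:V}. The smaller matrix $\left(\begin{smallmatrix}S^{-1}&I\\0&SC\end{smallmatrix}\right)$ already has the desired jumps, but it is integral only when $S$ is unimodular. Gluing $S$ to $-S$ produces the unimodular form $A$. If the operator $C$ were used on both summands, their jumps would cancel. Equation~\eqref{eq:split} shows that we have used $C-2NI$ on the second summand instead. The divisibility of $N$ keeps the matrix integral, and its size makes the real eigenvalues of $C-2NI$ negative, so that they correspond to no point of the unit circle.
\end{remark}

\end{document}
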